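# Necessary and sufficient conditions in Grothendieck's localization problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murayama gave sufficient conditions on a property of local rings for Grothendieck's localization problem to have a positive answer. For properties satisfying Grothendieck's standing axioms, we give conditions that are necessary and sufficient. The main step reduces the problem, in every characteristic, to families over a discrete valuation ring. It does not use Gabber's local uniformization theorem. We also show that Murayama's generization theorem for closed flat morphisms holds over every Nagata base, and over every locally noetherian base for the Cohen–Macaulay property. Finally, we solve the localization problem for integral domains, and for a property combining $F$-rationality with rational singularities in mixed characteristic.

## 1. Introduction

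Local rings are noetherian. Let $\mathbf R$ be a property of local rings containing a field. A noetherian ring containing a field *is* $\mathbf R$ if all its localizations at primes satisfy $\mathbf R$. A noetherian algebra $F$ over a field $k$ is *geometrically* $\mathbf R$ if $F\otimes_k k'$ is $\mathbf R$ for every finite extension $k'/k$.

We say that $\mathbf R$ has the **localization property** if the following holds.

> Let $A\to B$ be a flat local homomorphism. If its closed fiber and the formal fibers of $A$ are geometrically $\mathbf R$, then all its fibers are geometrically $\mathbf R$.

Grothendieck's localization problem [EGA, IV, 7.5.4] asks which $\mathbf R$ have this property. The global version concerns the set
$$U_{\mathbf R}(f)=\{x\in X: f^{-1}(x)\text{ is geometrically }\mathbf R\}$$
for a flat morphism $f\colon Y\to X$ of locally noetherian schemes.

### Previous results

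The localization property was proved for regularity by André [An], for reducedness and normality by Nishimura [Ni], for complete intersections by Tabaâ [Ta], for Gorenstein rings by Marot [Mar], and for Cohen–Macaulay rings by Avramov and Foxby [AF]. General results depending on resolution of singularities appear in [EGA, IV, 7.9.8] and [Mar]. The best general result known to me is the following. Its proof uses Gabber's weak local uniformization theorem.

**Theorem** (Murayama [Mu1, Theorems A and B]). *Let $\mathbf R$ be a property of all local rings that holds for regular local rings. Suppose that it ascends along flat local maps with geometrically $\mathbf R$ fibers, descends along flat local maps, lifts from Cartier divisors, and passes to localizations. Then $\mathbf R$ has the localization property. Moreover, $U_{\mathbf R}(f)$ is stable under generization if $f$ is closed and flat and all local rings of $X$ have geometrically $\mathbf R$ formal fibers.*

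For "domain", ascent fails, and [Mu1] obtains localization only for quasi-excellent $A$. It treats $F$-rationality and rational singularities in equal characteristic, under excellence or quasi-excellence hypotheses on both $A$ and $B$. Later work of Lyu [Ly] advances the companion lifting problem, which we do not consider here.

### New results

Call $\mathbf R$ **admissible** if it satisfies Grothendieck's standing axioms [EGA, IV, 7.3.10]: it holds for fields, ascends along regular local homomorphisms, and descends along flat local homomorphisms. Here a regular homomorphism is a flat one with geometrically regular fibers. Consider four further conditions.

- **(Val)** If $V$ is a complete DVR and $V\to B$ is flat and local with geometrically $\mathbf R$ closed fiber, then the generic fiber is $\mathbf R$.
- **(Mix)** Condition (Val) holds for $V$ of mixed characteristic.
- **(Def)** If $C$ is a local ring containing a field, $t\in\mathfrak m_C$ is a nonzerodivisor, and $C/tC$ is $\mathbf R$, then $C$ is $\mathbf R$.
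- **(Asc)** If $C$ is a *complete* local ring containing a field, $C$ is $\mathbf R$, and $C\to D$ is flat and local with geometrically $\mathbf R$ fibers, then $D$ is $\mathbf R$.

**Theorem A.** *Let $\mathbf R$ be admissible.*

1. *The localization statement holds for all $A$ with geometrically regular formal fibers if and only if (Val) holds. Condition (Val) is equivalent to (Def) together with (Mix).*
2. *$\mathbf R$ has the localization property if and only if (Def), (Mix) and (Asc) hold.*

*The same holds for algebras over a fixed prime field, with (Mix) omitted.*

Murayama's hypotheses immediately imply admissibility and all four conditions, so Theorem A contains his local theorem. We need ascent only from complete rings, and $\mathbf R$ need not be defined for rings of mixed characteristic. By the converse, the conditions cannot be weakened further for admissible properties.

**Theorem B.** *Let $\mathbf R$ be admissible and satisfy (Val). Let $f\colon Y\to X$ be a closed flat morphism of locally noetherian schemes. Then $U_{\mathbf R}(f)$ is stable under generization in each of these cases:*

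1. *$X$ is Nagata;*
2. *(Asc) holds, and every one-dimensional domain of the form $\mathcal O_{X,x}/\mathfrak p$ has geometrically $\mathbf R$ formal fibers;*
3. *$f$ is locally of finite type.*

*For "Cohen–Macaulay" and for $(S_n)$, case (2) applies to every $X$.*

This strengthens Murayama's global theorem even for regularity, since Nagata local rings need not have geometrically regular formal fibers [Ro]. Case (3) follows the classical method of [EGA, IV, §12] and is included for completeness.

The main tool does not involve any property $\mathbf R$.

**Theorem C.** *Let $(A,\mathfrak m,k)\to B$ be flat and local, with $A$ complete. Let $\mathfrak q\subset B$ be a prime over $\mathfrak p\ne\mathfrak m$. There are a complete DVR $(V,\varpi,k')$, a flat local map $V\to B'$, and a prime $\mathfrak q'\subset B'$ not containing $\varpi$, such that:*

1. *$k'$ is a finitely generated extension of $k$, and the $k'$-algebra $B'/\varpi B'$ is a localization of $(B/\mathfrak mB)\otimes_k k'[z_1,\dots,z_r]$ for some $r$;*
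2. *there is a flat local map $B_{\mathfrak q}/\mathfrak pB_{\mathfrak q}\to B'_{\mathfrak q'}$.*

*If $A/\mathfrak p$ contains a field, so does $V$.*

The method also handles a natural property that is not admissible.

**Theorem D.** *The property "domain" has the localization property.*

Section 8 gives the application to rational singularities, and some negative answers.

## 2. Preliminaries

For a flat local map $(A,\mathfrak m)\to B$, let $B^*$ be the $\mathfrak m$-adic completion of $B$. It is a local ring, faithfully flat over $B$. The map $\widehat A\to B^*$ is flat and local, with the same closed fiber as $A\to B$ [Mat, Theorems 8.14 and 22.3]. In particular, for admissible $\mathbf R$, condition (Val) implies the same statement for arbitrary DVRs.

**Lemma 2.1.** *Let $\mathbf R$ be admissible or the property "domain". Let $F$ be geometrically $\mathbf R$ over $k$, and let $k'/k$ be a finitely generated field extension. Then every localization of $F\otimes_k k'[z_1,\dots,z_r]$ is geometrically $\mathbf R$ over $k'$.*

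*Proof.* Let $k''/k'$ be finite. There are a finite extension $k_1/k$ and a compositum $k_2=k''k_1$ such that $k_2/k_1$ is separable and $k_1$ is algebraically closed in $k_2$. The ring $F\otimes_k k_1$ is $\mathbf R$. The $k_1$-algebra $k_2[z]$ is geometrically regular and geometrically integral, so in either case $F\otimes_k k_2[z]$ is $\mathbf R$. Now descend to $F\otimes_k k''[z]$. ∎

**Lemma 2.2.** *Let $A\to B$ be flat and local with geometrically $\mathbf R$ closed fiber. Let $\mathfrak p\subset A$ be prime and $L/\kappa(\mathfrak p)$ finite. Every local ring of $B\otimes_A L$ is a local ring of the generic fiber of a flat local map $A_1\to B_1$ such that:*

- *$A_1$ is a domain and the closed fiber is geometrically $\mathbf R$;*
- *$B_1$ is a localization of $B\otimes_A A_1$;*
- *if $A$ is complete, or has geometrically $\mathbf R$ formal fibers, the same holds for $A_1$.*

*Proof.* Choose a domain $A'$ finite over $A/\mathfrak p$ with fraction field $L$. The given prime of $B\otimes_A L$ corresponds to a prime of $B\otimes_A A'$. Choose a maximal ideal containing it. This ideal lies over $\mathfrak m_B$, hence over a maximal ideal of $A'$. Localizing gives $A_1\to B_1$.

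The new closed fiber is a localization of a base change of the old one along a finite field extension. The same is true of the formal fibers, because $\widehat{A_1}$ is a direct factor of $\widehat A\otimes_A A'$. If $A$ is complete, then $A'=A_1$ is complete. ∎

## 3. Reduction to a discrete valuation ring

### Two operations

Fix a complete DVR $W$ with valuation $v$. A *marked map* is a flat local map $(A,\mathfrak m,k)\to B$ together with a local map $\gamma\colon B\to W$ such that $\gamma(\mathfrak m)\neq0$. Write $v(b)$ for $v(\gamma(b))$. Put $F=B/\mathfrak mB$, and let $B_\gamma$ be the localization of $B$ at $\ker\gamma$.

*Completion.* By continuity, $\gamma$ extends to $B^*$. Thus $\widehat A\to B^*$ is marked, and $B_\gamma\to(B^*)_\gamma$ is flat and local.

*Blowing up.* Choose $\pi\in\mathfrak m$ of least value. Then $\gamma$ extends to $B\otimes_A A[\mathfrak m/\pi]$. Localize $A[\mathfrak m/\pi]$ and this tensor product at the preimages of $\mathfrak m_W$. The result is a marked map $A^+\to B^+$ with these properties:

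- $(B^+)_\gamma=B_\gamma$, because $\gamma(\pi)\ne0$;
- the residue field $k^+$ of $A^+$ is finitely generated over $k$;
- the closed fiber $F^+$ is a localization of $F\otimes_k k^+$, and $F\to F^+$ is flat and local.

Minimality of $v(\pi)$ gives $\pi\notin\mathfrak m^2$. So if $A$ is regular, then $A^+$ is regular and $A[\mathfrak m/\pi]/(\pi)=k[z_1,\dots,z_r]$ with $r=\dim A-1$. In that case
$$\pi\text{ is a nonzerodivisor on }B^+,\quad\text{and}\quad B^+/\pi B^+\text{ is a localization of }F[z_1,\dots,z_r].\tag{3.1}$$

### Uniformizing a discrete valuation

The next lemma is a variant of Néron's desingularization argument.

**Lemma 3.1.** *Consider a marked map in which $A$ is a complete domain and $\gamma$ is injective on $A$. Let $A_n\to B_n$ be obtained by blowing up $n$ times. Let $\mathcal O$ be the valuation ring of $v$ in $K=\operatorname{Frac}A$. Then $\bigcup_n A_n=\mathcal O$, and $A_n$ is regular for all large $n$.*

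*Proof.* Let $a/b\in\mathcal O$ with $a,b\in A_n$. If $b$ is not a unit, then $v(a)\ge v(b)>0$. Hence $a/\pi$ and $b/\pi$ lie in $A_{n+1}$, where $\pi$ is the element used in that blow-up. This lowers the value of the denominator. After finitely many steps the denominator is a unit, which proves the first assertion.

By a *presentation* of $A_n$ we mean the following data: an isomorphism $A_n=S/I$ with $(S,M)$ regular local and $I$ of height $c$; elements $f_1,\dots,f_c\in I$; and derivations $\partial_1,\dots,\partial_c$ of $S$ with $\det(\partial_if_j)\notin I$. Its *defect* is $v(\det(\partial_if_j))$, a nonnegative integer.

The ring $A_0=A$ has a presentation. If $A$ contains a field, take $S=k[[x_1,\dots,x_s]]$ and apply Nagata's Jacobian criterion [Mat, Theorem 30.10], which provides such $f_j$ and $\partial_i$ for every prime of $S$.

Otherwise $K$ has characteristic zero, and $A$ is finite over a regular local subring $S_0$ [Mat, Theorem 29.4]. Write $A=S_0[a_1,\dots,a_c]$. Let $S$ be the localization of $S_0[y_1,\dots,y_c]$ at the preimage of $\mathfrak m$. Take $f_j\in S_0[y_j]$ to be the minimal polynomial of $a_j$, and $\partial_i=\partial/\partial y_i$. The kernel $I$ has height $c$, and the determinant is nonzero in $A$ by separability.

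Now suppose $A_n$ has a presentation and is not regular. If the $f_j$ were linearly independent in $M/M^2$, they would generate a prime of height $c$ with regular quotient. That prime would be $I$, a contradiction. After reordering and adding to $f_1$ an $S$-linear combination of the other $f_j$, we may therefore assume $f_1\in M^2$. This changes the determinant modulo $I$ at most by a sign.

Lift $\pi$ to $M$, and let $S^+$ be the localization of $S[M/\pi]$ at the preimage of $\mathfrak m_W$. It is regular and surjects onto $A_{n+1}$. The kernel $I^+$ has height $c$, since $S^+_{I^+}=S_I$. The derivations $\partial_i^+=\pi\partial_i$ preserve $S^+$, because
$$\pi\,\partial_i(x/\pi)=\partial_ix-(x/\pi)\,\partial_i\pi\qquad(x\in M).$$
The elements $f_1^+=f_1/\pi^2$ and $f_j^+=f_j/\pi$ for $j>1$ lie in $I^+$. In $K$ we have
$$\det(\partial_i^+f_j^+)=\pi^{-1}\det(\partial_if_j).$$
So $A_{n+1}$ has a presentation of smaller defect. Hence some $A_n$ is regular, and then all later ones are. ∎

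### Proof of Theorem C

Replace $A$ and $B$ by $A/\mathfrak p$ and $B/\mathfrak pB$. Then $A$ is a complete domain that is not a field, and $\mathfrak q\cap A=0$. The domain $B/\mathfrak q$ is dominated by a DVR [EGA, II, 7.1.7]. Completing that DVR gives a marking $\gamma\colon B\to W$ with kernel $\mathfrak q$.

Use the notation of Lemma 3.1. Let $\pi$ be a uniformizer of $\mathcal O$, and rescale $v$ so that $v(\pi)=1$. Take $n$ large enough that $A_n$ is regular and contains $\pi$. Let $k_n$ be its residue field. Complete, and then blow up once using $\pi$:
$$A'=(\widehat{A_n})^+,\qquad B'=\text{the }\pi\text{-adic completion of }(B_n^*)^+.$$
The map $\gamma$ extends to $B'$. Let $\mathfrak q'$ be its kernel. By the properties of the two operations and (3.1):

- $B_{\mathfrak q}\to B'_{\mathfrak q'}$ is flat and local, and $\pi\notin\mathfrak q'$;
- $\pi$ is a nonzerodivisor on $B'$;
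- $B'/\pi B'$ is a localization of $F\otimes_k k_n[z_1,\dots,z_r]$.

It remains to find, for some such $n$, a complete DVR $(V,\varpi,k_n)$ and a map $V\to B'$ with $\varpi B'=\pi B'$ that induces the given $k_n$-algebra structure on $B'/\pi B'$. Such a map is automatically flat and local.

If $A$ contains a field, choose a coefficient field of $\widehat{A_n}$ and take $V=k_n[[\pi]]$.

Suppose that $A$ has mixed characteristic $(0,p)$. We cannot simply use $\widehat{\mathcal O}$, since its residue field need not be finitely generated over $k$. Instead we approximate an Eisenstein equation for $\pi$. We use Cohen's theorem in the following form: in a complete local ring of residue characteristic $p$, any lift of a $p$-independent family of the residue field lies in a Cohen subring [Bo, IX, §2].

**Step 1: choosing $n$.** Choose elements $b_\beta\in\mathcal O$ lifting a $p$-basis of its residue field, and a Cohen subring $\Lambda_\infty\subset\widehat{\mathcal O}$ containing them. Write $p=\epsilon\pi^e$ with $\epsilon\in\mathcal O^\times$. Then $\pi$ is a root of an Eisenstein polynomial
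$$E(T)=T^e+p\sum_{i<e}a_iT^i,\qquad a_i\in\Lambda_\infty,\quad a_0\in\Lambda_\infty^\times.$$
Put $\delta=v(E'(\pi))<\infty$, $N=2\delta+2$, and $q=p^N$.

The subring of $\Lambda_\infty$ generated by the $b_\beta$ and all $q$-th powers surjects onto the residue field, so it is $p$-adically dense. Also $\mathcal O$ is dense in $\widehat{\mathcal O}$. Hence there are a finite subfamily $b$ of the $b_\beta$, a finite family $h=(h_j)$ in $\mathcal O$, and polynomials $G_i$ over $\mathbb Z$ with
$$a_i\equiv G_i(b,h^q)\pmod{\pi^N\widehat{\mathcal O}}.$$
Consequently
$$\pi^e+p\sum_{i<e}G_i(b,h^q)\pi^i=\pi^Nw\quad\text{for some }w\in\mathcal O.\tag{3.2}$$
By Lemma 3.1, we may choose $n$ so that $A_n$ also contains $b$, $h$, $w$ and $\epsilon^{\pm1}$.

**Step 2: a new Eisenstein polynomial.** The residues of $b$ are $p$-independent in the residue field of $\mathcal O$, hence in its subfield $k_n$. Choose a Cohen subring $\Lambda\subset\widehat{A_n}$ containing $b$. It is a complete DVR with uniformizer $p$.

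Choose $\eta_j\in\Lambda$ with the same residue as $h_j$. Then $\eta_j\equiv h_j\pmod{\pi A'}$. Since $p\in\pi A'$, taking $p$-th powers $N$ times gives $\eta_j^q\equiv h_j^q\pmod{\pi^NA'}$. Set
$$\lambda_i=G_i(b,\eta^q)\in\Lambda,\qquad \widetilde E(T)=T^e+p\sum_{i<e}\lambda_iT^i.$$
By (3.2), $\widetilde E(\pi)=\pi^Nw'$ with $w'\in A'$. Moreover $\gamma(\lambda_i)\equiv a_i\pmod{\pi^NW}$. Thus $\lambda_0$ is a unit, so $\widetilde E$ is Eisenstein, and $v(\widetilde E'(\pi))=\delta$.

Write $\widetilde E'(\pi)=\sum_{i<e}c_i\pi^i$ with $c_i\in\Lambda$. Since $p=\epsilon\pi^e$, each nonzero term is a unit of $A'$ times a power of $\pi$ whose exponent is congruent to $i$ modulo $e$. These exponents are distinct. Therefore $\widetilde E'(\pi)=u\pi^\delta$ with $u$ a unit of $A'$.

**Step 3: finding a root.** Taylor expansion gives
$$\widetilde E(\pi+\pi^{\delta+2}Z)=\pi^N\bigl(w'+uZ+\pi^2Z^2H(Z)\bigr),\qquad H\in A'[Z].$$
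The map $Z\mapsto-u^{-1}(w'+\pi^2Z^2H(Z))$ is a $\pi$-adic contraction of $B'$, so it has a fixed point $Z_0$. Then $\pi(1+\pi^{\delta+1}Z_0)$ is a root of $\widetilde E$ that generates $\pi B'$.

Take $V=\Lambda[T]/(\widetilde E)$, with uniformizer $\varpi=T$, and send $T$ to this root. The induced $k_n$-algebra structure on $B'/\pi B'$ is the given one, because $\Lambda\subset\widehat{A_n}$. ∎

## 4. Consequences of (Val)

In this section and the next, $\mathbf R$ is admissible.

**Proposition 4.1.** *(Val) is equivalent to (Def) together with (Mix).*

*Proof.* Condition (Def) gives (Val) when $V$ contains a field. So we need only show that (Val) implies (Def). We use deformation to the normal cone.

Let $C$ and $t$ be as in (Def), and let $\mathbb F\subset C$ be the prime field. Put
$$B=\bigl(C[s,y]/(sy-t)\bigr)_{(\mathfrak m_C,s,y)}.$$
The sequence $s,\ sy-t$ is regular in $C[s,y]_{(\mathfrak m_C,s,y)}$, and so is its permutation. Hence $B$ is flat over $\mathbb F[s]_{(s)}$.

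The closed fiber is $(C/tC)[y]_{(\mathfrak m_C,y)}$. It is geometrically $\mathbf R$ by admissibility, since $\mathbb F$ is perfect. By (Val), $B[1/s]$ is $\mathbf R$.

The prime $(\mathfrak m_C,y)B$ does not contain $s$, and the localization of $B$ at this prime is $C[s]_{\mathfrak m_CC[s]}$. This ring is faithfully flat over $C$, so $C$ is $\mathbf R$. ∎

**Proposition 4.2.** *Assume (Val). Let $A\to B$ be flat and local with geometrically $\mathbf R$ closed fiber, and let $\mathfrak p\subset A$ be prime. The fiber over $\mathfrak p$ is geometrically $\mathbf R$ in each of these cases:*

1. *$A$ is complete;*
2. *$\widehat A\otimes_A\kappa(\mathfrak p)$ is geometrically regular;*
3. *$\widehat A\otimes_A\kappa(\mathfrak p)$ is geometrically $\mathbf R$, and (Asc) holds;*
4. *$B$ is essentially of finite type over $A$.*

*Proof.* In cases (1) and (4), Lemma 2.2 reduces us to showing that $B_{\mathfrak q}$ satisfies $\mathbf R$ when $A$ is a domain and $\mathfrak q\cap A=0$. We may assume that $A$ is not a field.

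(1) Apply Theorem C. By Lemma 2.1, the closed fiber of $V\to B'$ is geometrically $\mathbf R$. By (Val), $B'_{\mathfrak q'}$ satisfies $\mathbf R$. By descent, so does $B_{\mathfrak q}$.

(2) and (3). As in [Mar] and [Mu1], we pass to $\widehat A\to B^*$. By (1), its fibers are geometrically $\mathbf R$. Let $L/\kappa(\mathfrak p)$ be finite. Then $\widehat A\otimes_A L\to B^*\otimes_A L$ is flat with geometrically $\mathbf R$ fibers. Let $C\to D$ be the induced local map at any prime of the target. By faithfully flat descent to $B\otimes_A L$, it suffices to show that $D$ is $\mathbf R$.

In case (2), $C$ is regular. A regular system of parameters of $C$ is a regular sequence on $D$ whose quotient is $\mathbf R$. Apply (Def) repeatedly, using Proposition 4.1.

In case (3), $C$ is $\mathbf R$. It is excellent, being essentially of finite type over $\widehat A$. So $C\to\widehat C$ is regular, and $\widehat C$ is $\mathbf R$. By (1), the fibers of $\widehat C\to D^*$ are geometrically $\mathbf R$. By (Asc), $D^*$ is $\mathbf R$, and hence so is $D$.

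(4) Choose a DVR $W$ dominating $B/\mathfrak q$ whose residue field is finitely generated over that of $B$. To obtain one, blow up the maximal ideal, localize at a generic point of the exceptional divisor, and apply the Krull–Akizuki theorem.

Then $V=W\cap\operatorname{Frac}A$ is a DVR dominating $A$. Its residue field is finitely generated over that of $A$, being a subextension of a finitely generated extension. Localize the noetherian ring $B\otimes_A V$ at the preimage of $\mathfrak m_W$. The result is flat over $V$, has geometrically $\mathbf R$ closed fiber by Lemma 2.1, and has $B_{\mathfrak q}$ as a local ring of its generic fiber. Apply (Val). ∎

Regularity and reducedness are admissible. They satisfy (Val) because they lift from Cartier divisors and localize. For regularity, case (1) is André's theorem [An]: *a flat local map from a complete local ring is regular if its closed fiber is geometrically regular.* We use this below.

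## 5. Necessity of ascent

**Proposition 5.1.** *If $\mathbf R$ has the localization property, then (Asc) holds.*

The idea is to realize the singularity of $C$ in a generic formal fiber. Transfinite constructions of rings with prescribed completion or generic formal fiber appear in [He], [LR] and [CL]. We give a direct construction in that spirit, which also controls inseparable extensions of the fraction field.

*Proof.* Let $C\to D$ be as in (Asc), with closed fiber $F$. Choose a coefficient field $k\subset C$, with prime field $\mathbb F$.

**Step 1: enlarging the rings.** Choose an infinite cardinal $\kappa\ge|k|$ with $\kappa^{\aleph_0}=\kappa$, and a set $Y$ of $\kappa$ indeterminates. For a local ring $S$, put $S(Y)=S[Y]_{\mathfrak m_SS[Y]}$. This ring is noetherian [Bo, IX, Appendice].

Let $T$ and $B$ be the $(\mathfrak m_C,t)$-adic completions of $C(Y)[t]_{(\mathfrak m_C,t)}$ and $D(Y)[t]_{(\mathfrak m_D,t)}$. Then $|T|=\kappa$, and $T\to B$ is flat and local with closed fiber $F(Y)$.

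This fiber is geometrically $\mathbf R$ over $k(Y)$. Indeed, a finite extension $L/k(Y)$ comes from a finite extension $L_0/k(Y_0)$ for some finite $Y_0\subset Y$. The ring $F\otimes_k L_0$ is $\mathbf R$ by Lemma 2.1. The ring $F(Y)\otimes_{k(Y)}L$ is a noetherian localization of a polynomial ring over it, so the map between them is regular.

Put $P=\mathfrak m_CT$ and $Q=\mathfrak m_DB$. Then
$$T/P=k(Y)[[t]]\subset (D/\mathfrak m_D)(Y)[[t]]=B/Q.$$
So $P$ and $Q$ are prime, $Q$ lies over $P$, and $D\to B_Q$ is flat and local. Since $T$ is flat over $C$ and $T/P$ is a domain, elements outside $P$ are nonzerodivisors [Mat, Corollary to Theorem 22.5]. Thus $T\subset T_P$.

The residue field $E=k(Y)((t))$ of $T_P$ is separable over $k$. The differentials $dy$, for $y\in Y$, are linearly independent in $\Omega_{E/k}$, as the coefficientwise derivations $\partial/\partial y$ show. A bar will denote the image in $E$.

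**Step 2: a subfield of $T_P$.** Enumerate $(T\setminus P)\times T$ as $(f_\alpha,g_\alpha)_{\alpha<\kappa}$. We choose recursively
$$u_\alpha=g_\alpha+f_\alpha y_\alpha,\qquad y_\alpha\in Y,$$
so that the $d\bar u_\alpha$ are linearly independent in $\Omega_{E/k}$. At stage $\alpha$, the span of $d\bar f_\alpha$, $d\bar g_\alpha$ and the earlier $d\bar u_\beta$ has dimension less than $\kappa$. Choose $y_\alpha$ with $dy_\alpha$ outside this span. Since $\bar f_\alpha\neq0$, the element $d\bar u_\alpha$ is outside it too.

Since $E/k$ is separable, the $\bar u_\alpha$ are algebraically independent over $k$, and $E$ is separable over $M=k(\bar u_\alpha:\alpha<\kappa)$ [Mat, Theorems 26.5, 26.6 and 26.8]. In particular, $T_P$ contains the field $K=\mathbb F(u_\alpha:\alpha<\kappa)$, and $M$ is a localization of $k\otimes_{\mathbb F}K$.

**Step 3: a local domain with completion $T$.** Let $A=K\cap T$. This domain has fraction field $K$ and unique maximal ideal $A\cap\mathfrak m_T$.

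Let $0\ne a\in A$. Then $a\notin P$, so by construction $A\to T/aT$ is surjective. Also $aT\cap A=aA$ by the definition of $A$. Hence
$$A/aA\cong T/aT.\tag{5.1}$$
It follows that every nonzero ideal of $A$ is finitely generated, so $A$ is noetherian. The pair $(t,0)$ supplies a nonzero element of $\mathfrak m_A$. Applying (5.1) to its powers gives $\widehat A=T$.

**Step 4: the formal fibers of $A$.** By (5.1), the formal fiber over a nonzero prime is the residue field at that prime. Every $f\in T\setminus P$ divides a nonzero element of $A$, namely the one attached to the pair $(f,0)$. So the generic formal fiber is $T\otimes_A K=T_P$.

Let $K'/K$ be finite, and put $T'=T_P\otimes_K K'$. This ring is finite over $T_P$ and flat over $C$, with $T'/\mathfrak m_CT'=E\otimes_K K'$. For a finite extension $k_1/k$,
$$k_1\otimes_k E\otimes_K K'=E\otimes_M\bigl(k_1\otimes_k M\otimes_K K'\bigr).$$
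The ring in parentheses is a localization of $k_1\otimes_{\mathbb F}K'$, which is reduced because $\mathbb F$ is perfect. As $E/M$ is separable, the whole ring is reduced. It is finite over $E$, so it is a product of fields.

Thus, for each maximal ideal $\mathfrak M$ of $T'$, the flat local map $C\to T'_{\mathfrak M}$ has geometrically regular closed fiber. By André's theorem this map is regular. Since $C$ is $\mathbf R$, so is $T'$. We have shown that all formal fibers of $A$ are geometrically $\mathbf R$.

**Step 5: conclusion.** The composite $A\to T\to B$ is flat and local with closed fiber $F(Y)$. By the localization property, $B\otimes_A K$ is $\mathbf R$. Since $Q\cap A=0$, the ring $B_Q$ is $\mathbf R$. By descent, $D$ is $\mathbf R$. ∎

### Proof of Theorem A

A complete DVR has trivial formal fibers, so each of the two localization statements implies (Val). Part (1) now follows from Propositions 4.1 and 4.2(2). Part (2) follows from Propositions 4.1, 4.2(3) and 5.1. If we start with algebras over a fixed prime field, every construction stays among such algebras. This proves the last assertion. ∎

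## 6. Proof of Theorem B

Let $x\in U_{\mathbf R}(f)$, and let $\eta$ be a generization of $x$. The two points are joined by a finite saturated chain of primes in $\mathcal O_{X,x}$. By induction along this chain, we may assume that $A=\mathcal O_{X,x}/\mathfrak p_\eta$ has dimension one.

Let $\xi\in f^{-1}(\eta)$. Since $f$ is closed, $\xi$ specializes to some $y\in f^{-1}(x)$. The map
$$A\to B=\mathcal O_{Y,y}/\mathfrak p_\eta\mathcal O_{Y,y}$$
is flat and local with geometrically $\mathbf R$ closed fiber. The local ring of $f^{-1}(\eta)$ at $\xi$ is a local ring of its generic fiber. So it suffices to show that this generic fiber is geometrically $\mathbf R$.

Cases (2) and (3) follow from Proposition 4.2(3) and (4). For case (1), note that the generic formal fiber of $A$ is artinian. If $X$ is Nagata, this fiber is geometrically reduced [EGA, IV, 7.6.4], hence geometrically regular. So Proposition 4.2(2) applies.

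Finally, "Cohen–Macaulay" and $(S_n)$ satisfy Murayama's hypotheses [Mu1, Table 2] and hold for all artinian rings. For them, case (2) imposes no condition on $X$. ∎

**Remark.** If $A$ is a one-dimensional local domain, every local map $A\to B$ induces a closed map of spectra. Hence (Val) is necessary in Theorem B. Taking $B=\widehat A$ shows that the formal fiber condition in case (2) is necessary for $X=\operatorname{Spec}A$.

## 7. Proof of Theorem D

In this section $\mathbf R$ is the property "domain".

**Lemma 7.1.** *Let $A$ be a complete normal local domain, and let $A\to B$ be flat and local with geometrically $\mathbf R$ closed fiber $F$. Then $B$ is a domain.*

*Proof.* We may assume that $A$ is not a field. The generic fiber is reduced by Proposition 4.2(1), so $B$ is reduced by flatness.

The ideal $\mathfrak P=\mathfrak m_AB$ is prime, and the closed fiber of $A\to B_{\mathfrak P}$ is a separable field extension. By André's theorem this map is regular. So $B_{\mathfrak P}$ is normal, and hence a domain. It now suffices to show that every minimal prime $\mathfrak q$ of $B$ lies in $\mathfrak P$.

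By flatness, $\mathfrak q\cap A=0$. Choose a marking $\gamma$ with kernel $\mathfrak q$. By Lemma 3.1, we can blow up until $A_n$ is regular. The closed fiber $F_n$ of $A_n\to B_n$ is a domain by Lemma 2.1. Being a domain lifts from Cartier divisors [EGA, IV, 3.4.5], so $B_n$ is a domain.

The localization $(B_n)_\gamma=B_{\mathfrak q}$ has dimension zero. Therefore $\gamma$ is injective on $B_n$, and $\mathfrak q$ maps to zero in $B_n$. The map $F\to F_n$ is faithfully flat, hence injective. So $\mathfrak q$ maps to zero in $F$, that is, $\mathfrak q\subset\mathfrak P$. ∎

Now let $(A,\mathfrak m,k)\to B$ satisfy the hypotheses of the localization problem. By Lemma 2.2, we may assume that $A$ is a domain with fraction field $K$. We must show that $B_{\mathfrak q}$ is a domain whenever $\mathfrak q\cap A=0$.

The normalizations $N_j$ of the irreducible components of $\widehat A$ are complete local domains, finite over $\widehat A$. Let $k_j$ be their residue fields. Choose a finite Galois extension $k^\dagger/k$ into which the separable closure of $k$ in each $k_j$ embeds. Let $A^\dagger$ be a finite étale local $A$-algebra with residue field $k^\dagger$, and put $T=\widehat A\otimes_A A^\dagger$.

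Normalization commutes with étale base change. So the normalizations of the irreducible components of $T$ are the local factors of the rings $N_j\otimes_A A^\dagger$. By the choice of $k^\dagger$, their residue fields are purely inseparable over $k^\dagger$.

Choose a prime $Q$ of $B^*\otimes_A A^\dagger$ over $\mathfrak q$, and let $D$ be the localization at a maximal ideal containing $Q$. Then $T\to D$ is flat and local with geometrically $\mathbf R$ closed fiber.

Put $P=Q\cap T$. The algebra $A^\dagger\otimes_A K$ is a product of finite field extensions of $K$. So the hypothesis on formal fibers shows that $T_P$ is a domain. Let $P_0$ be the minimal prime of $T$ contained in $P$, and let $N$ be the normalization of $T/P_0$.

The residue extension of $T\to N$ is purely inseparable, so the finite $D$-algebra $D\otimes_T N$ is local. It is flat over $N$ with geometrically $\mathbf R$ closed fiber. By Lemma 7.1 it is a domain. By flatness it contains $D/P_0D$, which is therefore a domain.

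Since $P_0T_P=0$, the ring $D_Q$ is a localization of $D/P_0D$. Finally, $B_{\mathfrak q}\to D_Q$ is faithfully flat, so $B_{\mathfrak q}$ is a domain. ∎

**Remark.** Condition (Asc) fails for "domain": take $C=\mathbb R[[x,y]]/(x^2+y^2)$ and $D=C\otimes_{\mathbb R}\mathbb C$. So admissibility cannot be omitted from the necessity statement in Theorem A.

## 8. Applications

### Rational singularities across characteristics

Call an excellent local ring containing a field *rational* if it is $F$-rational (in characteristic $p$) or has rational singularities (in characteristic zero). We use two known facts.

**(a)** Among excellent local rings containing a field, rationality holds for regular rings, passes to localizations, descends along flat local maps, lifts from Cartier divisors, and ascends along flat local maps with geometrically rational fibers. These results are due to Elkik, Boutot, Hochster–Huneke, Enescu, Hashimoto, Datta and Murayama; see [Mu1, §4.4 and Table 2].

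**(b)** Let $S$ be a complete local ring of mixed characteristic $(0,p)$. Suppose that $t\in\mathfrak m_S$ is a nonzerodivisor and $S/tS$ is $F$-rational of characteristic $p$. Then $S$ is pseudo-rational, by Ma and Schwede [MS, §3]. Hence the local rings of $S[1/p]$ are rational, by [LT, §4] and [Mu2, §7].

Say that an arbitrary local ring containing a field satisfies $\mathbf{Rat}$ if its completion is rational. By (a), this agrees with rationality for excellent rings.

**Corollary 8.1.** *$\mathbf{Rat}$ has the localization property.*

*In particular, let $A\to B$ be flat and local, with $A$ quasi-excellent of mixed characteristic and $B$ excellent. If the closed fiber is geometrically $F$-rational, then all fibers of characteristic $p$ are geometrically $F$-rational, and all fibers of characteristic zero have rational singularities.*

*Proof.* A flat local map induces a flat map of completions, so $\mathbf{Rat}$ descends. It also localizes. Indeed, if $\widehat C$ is rational and $P\subset\widehat C$ lies over $\mathfrak p$, then $\widehat C_P$ is excellent and rational, and we descend to $C_{\mathfrak p}$.

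Let $(C,\mathfrak m,k)\to D$ be flat and local with closed fiber $F$. The closed fiber of $\widehat C\to\widehat D$ is $\widehat F$. For finite $k'/k$, the ring $\widehat F\otimes_k k'$ is the completion of the semilocal ring $F\otimes_k k'$. So if $F$ is geometrically regular, or geometrically $\mathbf{Rat}$, the same holds for $\widehat F$.

If $C\to D$ is regular, André's theorem now shows that $\widehat C\to\widehat D$ is regular. With (a), this proves that $\mathbf{Rat}$ is admissible. Condition (Def) follows from (a) by completing. Condition (Mix) follows by applying (b) to $\widehat B$ and descending. Thus (Val) holds.

In the situation of (Asc), Proposition 4.2(1) shows that all fibers of $C\to\widehat D$ are geometrically $\mathbf{Rat}$. These fibers are excellent, so (a) shows that $\widehat D$ is rational. Thus (Asc) holds, and Theorem A applies. ∎

The first assertion needs no excellence hypothesis on $A$ or $B$.

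### Negative answers

Each of the three conditions in Theorem A(2) can fail for an admissible property.

**$F$-injectivity.** This property of rings of characteristic $p$ is admissible and localizes [DM]. Schwede and Simpson [SS] constructed a local ring, essentially of finite type over $\mathbb F_2$, that violates (Def). The proof of Proposition 4.1 turns it into a flat local algebra essentially of finite type over $\mathbb F_2[s]_{(s)}$. Its closed fiber is geometrically $F$-injective and its generic fiber is not $F$-injective. So the localization problem has a negative answer for $F$-injectivity.

**Bounded Cohen–Macaulay defect.** Fix $n\ge1$ and consider the property $\dim-\operatorname{depth}\le n$. The defect is additive along flat local maps, is unchanged modulo a nonzerodivisor, and does not increase under localization. So this property is admissible and satisfies (Val), and Theorem B(1) applies to it.

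However, (Asc) fails. Take a complete local $k$-algebra $C$ with residue field $k$ and defect $n$. By Proposition 4.2(1), the fibers of $C\to C\widehat\otimes_k C$ geometrically have defect at most $n$, but the target has defect $2n$. By Theorem A, the localization property fails.

**Failure of (Mix).** The property "regular or of positive characteristic" is admissible and satisfies (Def) and (Asc). The map $\mathbb Z_p\to\mathbb Z_p[x]/(x^2)$ violates (Mix).
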